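\documentclass[twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Finite-size scaling under hidden inputs: a criticality metric with optimal spatial range and recording length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric $\kappa_R$ is introduced to infer whether a neuronal network is critical when its activity also reflects $k$ hidden variables of arbitrary strength, spatial pattern and time course. We first show that a single weak input can take the box-scaling metric $\kappa_C$ to its critical value in uncoupled neurons. We then prove that $\kappa_R$ approaches $1-\eta/2$ at a critical point with exponent $\eta$, and zero when the correlation length $\xi$ is finite. In a field of view of side $L$ it separates the two cases up to $\xi$ of order $L/\sqrt{k}$, and $k+1$ independent frames suffice for Gaussian fluctuations. No method can use fewer frames or extend this range by more than a constant factor. The hypotheses are verified for the planar Ising model, and subsampling and nonlinear inputs are also treated.
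\end{abstract}

\maketitle

Whether a cortical network is critical has to be inferred from recordings in which most inputs are unobserved. The usual signatures are vulnerable to this. Uncoupled neurons that share a few hidden variables can display Zipf's law \cite{Schwab}, power-law avalanches \cite{Morrell24} and scaling under coarse-graining \cite{Morrell21,Liu}. Spatial correlations have been regarded as a safer guide \cite{Mariani}.

In box scaling \cite{Cavagna,Martin}, one subtracts the instantaneous spatial average inside a window and follows the first zero of the correlation function as the window grows. Aguilar Trejo \emph{et al.}~\cite{Trejo} condensed this analysis into a metric $\kappa_C$, supported it with simulations and recordings, and argued that it is protected against hidden confounders. The subtraction does remove an input that shifts all neurons equally. Sensory inputs, however, have spatial structure.

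Later work has approached the problem from other sides. Intrinsic and extrinsic criticality have been compared through mutual information in models without space \cite{Wave}. Time-shifted surrogates control for inputs that are independent between units \cite{Calvo}. Contiguous and random sampling have been contrasted to test a latent model with spatially random couplings \cite{Liu}, and perturbation experiments have been proposed \cite{Perturb}. We know of no metric for passive recordings that is proved to work under shared inputs of unknown spatial pattern, nor of a bound on what such a metric could achieve.

This letter provides both, and they match. With $k$ hidden variables, $n$ independent Gaussian frames and a field of view of side $L$, criticality can be told apart from a correlation length $\xi\ge1$ if and only if
\begin{equation}
n\ge k+1\qquad\text{and}\qquad \xi\lesssim L/\sqrt{k}. \label{limit}
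\end{equation}
Non-Gaussian, temporally correlated activity allows the same spatial range, given of the order of $k$ effectively independent frames.

We begin with the model and the definitions of the two metrics. The results for $\kappa_C$ come first, followed by those for the new metric, its optimality and its applications. Limitations are discussed at the end. All results are analytical.

\emph{Model and observables}- A square of $N=L^2$ lattice sites is recorded during $n$ frames. The signal of neuron $i$ is
\begin{equation}
v_i(t)=u_i(t)+\sum_{\mu=1}^{k}f_{i\mu}h_\mu(t), \label{model}
\end{equation}
or $V=U+F$ in terms of $N\times n$ matrices. The intrinsic fluctuations $U$ have zero mean. About the drive $F$ we assume only $\rank F\le k$. It may be nonstationary and arbitrarily strong and, unless stated otherwise, it may depend on $U$. Baseline rates count as one hidden variable, and unrecorded sites are set to zero.

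The state of the network is defined by the intrinsic covariance $G_{ij}=n^{-1}\sum_t\langle u_i(t)u_j(t)\rangle$, where $\langle\cdot\rangle$ is the expectation. Put $\chi_0=N^{-1}\sum_{ij}G_{ij}$ and $\Gamma(x)=\max_i|G_{i,i+x}|$. The network has \emph{range} $\xi$ if $\chi_0>0$ and
\begin{equation}
\sum_x\Gamma(x)\le\lambda_0\chi_0,\qquad \sum_x|x|_1\Gamma(x)\le\xi\chi_0, \label{short}
\end{equation}
where $|x|_1=|x_1|+|x_2|$ and $\lambda_0$ is a fixed constant. Homogeneity is not required. For a nonnegative, translation-invariant $G$ and large $L$, one can take $\lambda_0=2$ and $\xi$ equal to twice the first-moment correlation length.

The network is \emph{critical}, with exponent $0<\eta<2$, if $G_{ij}=G(i-j)$ has a spectral density $S$ on $[-\pi,\pi]^2$ and
\begin{equation}
\lim_{|x|\to\infty}|x|^{\eta}G(x)=A>0,\quad S(p)\le B|p_1p_2|^{\eta/2-1}. \label{crit}
\end{equation}
The second condition is weaker than the usual scaling bound $S(p)\le B|p|^{\eta-2}$. Below, $C$ denotes constants that do not depend on $L$, $n$, $k$, $\xi$ or the settings $W$, $K$ of the metric. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

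\emph{Metric based on the zero of the correlation function}- In a $W\times W$ window, let $\delta v_i$ be the signal minus its instantaneous window average. For integer $r$, $C_W(r)$ is the mean of $\delta v_i\delta v_j$ over pairs at distance in $(r-\frac12,r+\frac12]$, divided by its value $c_0$ at $r=0$ and averaged over frames. Its first zero crossing is $r_0(W)$. Given sizes $W_1<W_2<\dots$, Ref.~\cite{Trejo} defines
\begin{equation}
\kappa_C=\frac{CV_s^2}{CV_c^2+CV_s^2}.
\end{equation}
Here $CV_c$ is the coefficient of variation of the ratios $r_0(W_j)/W_j$, and $CV_s$ is that of the slopes $[r_0(W_j)-r_0(W_1)]/\ln(W_j/W_1)$, $j\ge2$. Linear growth of $r_0$ gives $\kappa_C=1$, which is read as criticality.

\emph{Metric based on the residual susceptibility}- Take $W$ even, with $2W$ dividing $L$, and tile the field of view with $M=(L/W)^2$ windows. Give the four quadrants of each window signs $\epsilon_i=\pm1$ in a checkerboard pattern. The contrast of window $a$ in frame $t$ is
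\begin{equation}
H_{at}=\frac1W\sum_{i\in a}\epsilon_iv_i(t).
\end{equation}
Thus $H=\Psi V$, where the $M$ rows of $\Psi$ are orthonormal. Choose an integer $K$ with $\max(1,k)\le K<n$; only an upper bound on $k$ is needed. Discarding the $K$ largest singular values $\sigma_j$ of $H$ leaves
\begin{equation}
E_K(H)=\sum_{j>K}\sigma_j^2=\min_{\rank X\le K}\|H-X\|_F^2 . \label{EY}
\end{equation}
The residual susceptibility and the metric are
\begin{equation}
\hat\chi(W)=\frac{E_K(H)}{M(n-K)},\qquad
\kappa_R=\frac12\log_2\frac{\hat\chi(2W)}{\hat\chi(W)}. \label{kR}
\end{equation}
The computation takes two singular value decompositions. Its ingredients are known: wavelet variances measure long-range dependence \cite{Abry}, trailing eigenvalues estimate noise levels \cite{Tipping}, and leading factors have been removed before studying residual covariances \cite{Fan}, also in cortex \cite{Rosenbaum}. The issue here is that a critical network has large collective modes of its own, which cannot be told from the drive. We will see that the contrasts spread the critical fluctuations over of the order of $M$ modes, so that losing $K\ll M$ of them is harmless.

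To state the results, let $Z=\Psi U$, $\hat\Sigma=ZZ^T/n$ and $\Sigma=\langle\hat\Sigma\rangle=\Psi G\Psi^T$. The drive-free susceptibility is $\chi(W)=\tr\Sigma/M$. We also define
\begin{gather}
\lambda=\frac{\|\Sigma\|}{\chi},\qquad
\tau=\frac{n}{\chi^2}\max_{a,b}\Var\hat\Sigma_{ab},\nonumber\\
\nu=\frac{\Var\sum_aZ_{a1}^2}{(M\chi)^2}.
\end{gather}
For independent frames $\tau\le\max_{a,t}\langle Z_{at}^4\rangle/\chi^2$, and in general $n/\tau$ acts as the effective number of frames. A small $\nu$ means that a single frame is self-averaging.

\emph{Results}- We first examine $\kappa_C$ in a network without interactions. Let $x_i$ be the horizontal coordinate measured from the center of the field, and let $h(t)=\pm1$. Given $h$, the neurons fire independently with probability $\frac12+\gamma h(t)x_i/L$.

\textbf{Proposition 1.} \emph{Fix any $0<\gamma\le1$, any number of frames, and three or more centered windows with $W_j/L\to w_j$, where $0<w_1<w_2<\dots\le1$. As $L\to\infty$, in probability, $r_0(W_j)/W_j\to\rho_*\approx0.55$ and $\kappa_C\to1$.}

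\emph{Proof.} We have $\delta v_i=\gamma hx_i/L+u_i-\bar u$, where the $u_i$ are independent, centered and bounded given $h$, and $\bar u$ is their window average. Take $1\le r\le0.6W$. A displacement $z$ in shell $r$ occurs in $(W-|z_1|)(W-|z_2|)$ pairs, a number of order $W^2$. So in the shell average each $u_i$ and each $u_iu_j$ has weight $O(W^{-2})$, with total weight $O(1)$, and the terms containing noise have mean square $O(W^{-2})$. There are fewer than $W$ shells, and by Chebyshev's inequality these terms vanish in all of them at once. Also $c_0\to1/4$.

It remains to average $x_ix_j$. For displacement $z$ its mean is $[(W-|z_1|)^2-1]/12-z_1^2/4$. After symmetrizing in $z_1$ and $z_2$ this becomes
\[
\tfrac1{12}\left(W^2-W|z|_1-|z|^2-1\right),
\]
which is positive and of order $W^2$ for $r\le W/2$. Lattice points in shells of unit width become uniform in angle as $r\to\infty$ \cite{Huxley}. For $\rho=r/W\in[0.5,0.6]$, the limit of $C_W$ is therefore a positive multiple of
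\begin{align*}
P(\rho)&=\int_0^{\pi/2}(1-\rho\cos\theta)(1-\rho\sin\theta)\\
&\qquad\times\left[1-\rho(\cos\theta+\sin\theta)-\rho^2\right]d\theta\\
&=\tfrac\pi2-4\rho+\tfrac32\rho^2+\tfrac43\rho^3-\tfrac12\rho^4 .
\end{align*}
On this interval $P'<0$, and $P(0.55)>0>P(0.56)$. Hence $r_0/W$ tends to the root $\rho_*$ and $CV_c\to0$. The slopes divided by $L$ tend to the distinct numbers $\rho_*(w_j-w_1)/\ln(w_j/w_1)$, so $CV_s$ has a positive limit. \hfill$\square$

Rigid rotations have a similar effect in model flocks \cite{Casiulis}. A known gradient could of course be subtracted. The new metric needs no knowledge of the pattern.

\textbf{Theorem 1.} \emph{For a network of range $\xi$, put $\kappa_*=0$ and $\xi_+=\max(1,\xi)$. For a critical network, put $\kappa_*=1-\eta/2$ and $\xi_+=1$. For each $\delta>0$ there is $c>0$, depending only on $\delta$ and on $\lambda_0$ or the critical function $G$, with the following property. If $\rank F\le K$ and}
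\begin{equation}
\xi_+/c\le W\le cL/\sqrt K, \label{window}
\end{equation}
\emph{then $|\kappa_R-\kappa_*|\le\delta$ with probability at least $1-\delta$ in each of these cases:}

(a) \emph{$n\ge K(1+\tau)/c$.}

(b) \emph{$n=K+1$, and the frames of $U$ are independent, identically distributed, independent of $F$, and Gaussian.}

(c) \emph{As in} (b)\emph{, with the Gaussian assumption replaced by $K\nu\le c$ and $W\le cL/K$.}

\emph{The conditions on $\tau$ and $\nu$ apply at both $W$ and $2W$.}

The proof has two steps. The first finds how $\chi$ scales and shows that no mode dominates the contrasts.

\textbf{Lemma 1.} \emph{For a network of range $\xi$, $|\chi/\chi_0-1|\le4\xi/W$ and $\|\Sigma\|\le\lambda_0\chi_0$. For a critical network, $\chi/W^{2-\eta}$ has a finite positive limit as $W\to\infty$, and $\|\Sigma\|\le2BW^{2-\eta}$.}

\emph{Proof.} Write $\chi=N^{-1}\sum_{ij}\omega_{ij}G_{ij}$, where $\omega_{ij}=\epsilon_i\epsilon_j$ inside a window and is zero otherwise. Then $\omega_{ij}=1$ inside a quadrant, and $|1-\omega_{ij}|\le2$ always. The fraction of sites $i$ for which $i+x$ leaves the quadrant of $i$ is at most $2|x|_1/W$. Hence $|\chi-\chi_0|\le(4/W)\sum_x|x|_1\Gamma(x)$. Also $\|\Sigma\|\le\|G\|\le\sum_x\Gamma(x)$.

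In the critical case $|G(x)|\le C(1+|x|)^{-\eta}$, so dominated convergence gives
\[
W^{\eta-2}\chi\to A\iint\frac{\epsilon(x)\epsilon(y)}{|x-y|^{\eta}}\,d^2x\,d^2y,
\]
with $\epsilon$ the checkerboard on the unit square. The integral is positive because $|x|^{-\eta}$ has a positive Fourier transform.

Put $\alpha=1-\eta/2$. Each row of $\Psi$ is a product of two one-dimensional steps $\psi_m$, equal to $\pm W^{-1/2}$ on the two halves of the $m$th interval. By Eq.~\eqref{crit}, $\Sigma\le B\,\Sigma_1\otimes\Sigma_1$ as quadratic forms, where
\[
y^T\Sigma_1y=\int_{-\pi}^{\pi}\frac{|\tilde f(p)|^2}{|p|^{\alpha}}\frac{dp}{2\pi},\qquad f=\sum_my_m\psi_m,
\]
and the tilde denotes the Fourier transform. Each step sums to zero. The partial sums $\Phi$ of $f$ are therefore at most $|y_m|\sqrt W/2$ in modulus on interval $m$, so $\|\Phi\|^2\le W^2|y|^2/4$. Moreover $|\tilde f|\le|p||\tilde\Phi|$ and $|p|^{-\alpha}\le W^\alpha[1+(Wp)^{-2}]$. Parseval's identity gives $\|\Sigma_1\|\le\frac54W^\alpha$, and the bound follows. \hfill$\square$

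The second step removes the drive. It holds in any state of the network, including the crossover $W\approx\xi$.

\textbf{Lemma 2.} \emph{Let $\rank F\le K$ and $\mathcal E=\langle|\hat\chi/\chi-1|\rangle$. If $n\ge2K$, then}
\begin{equation}
\mathcal E\le\frac{2K}{n}+\frac{4K\lambda}{M}+5\sqrt{\frac{K\tau}{n}}. \label{erra}
\end{equation}
\emph{If $n=K+1$ and the frames of $U$ are independent, identically distributed and independent of $F$, then}
\begin{equation}
\mathcal E\le\sqrt{n\nu+n^2\lambda/M}+n^2\lambda/M. \label{errc}
\end{equation}
\emph{If these frames are also Gaussian, then}
\begin{equation}
\mathcal E\le C\left(\sqrt{n\lambda/M}+n\lambda/M\right). \label{errb}
\end{equation}

\emph{Proof.} Since $H-Z$ has rank at most $K$, Eq.~\eqref{EY} gives, for every realization,
\[
E_{2K}(Z)\le E_K(H)\le\|Z\|_F^2=n\tr\hat\Sigma .
\]
The two ends differ by $n\tr(\Pi\hat\Sigma)$, where $\Pi$ projects onto the $\min(2K,M)$ leading eigenvectors of $\hat\Sigma$. By the Cauchy--Schwarz inequality,
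\[
\tr(\Pi\hat\Sigma)\le2K\lambda\chi+\sqrt{2K}\,\|\hat\Sigma-\Sigma\|_F .
\]
Both $\|\hat\Sigma-\Sigma\|_F$ and $|\tr\hat\Sigma-M\chi|$ have mean at most $M\chi\sqrt{\tau/n}$. So $Y=E_K(H)/(nM\chi)$ obeys
\[
\langle|Y-1|\rangle\le2K\lambda/M+(1+\sqrt{2K})\sqrt{\tau/n}.
\]
As $\hat\chi/\chi-1=[n(Y-1)+K]/(n-K)$, Eq.~\eqref{erra} follows.

For $n=K+1$, $M\hat\chi$ is the minimum of $|Hy|^2$ over unit vectors $y\in\mathbb R^n$. Let $\Delta=\|Z^TZ-M\chi I\|$. Some unit $y$ has $Fy=0$, so $M\hat\chi\le M\chi+\Delta$. Let $Q$ project onto the column space of $\Psi F$. Every unit $y$ satisfies
\[
|Hy|^2\ge|(I-Q)Zy|^2\ge M\chi-\Delta-\|QZ\|^2 .
\]
Thus $M|\hat\chi-\chi|\le\Delta+\|QZ\|^2$. Bounding operator norms by Frobenius norms and using independence,
\[
\langle\Delta^2\rangle\le n\nu(M\chi)^2+n^2\tr\Sigma^2,\quad
\langle\|QZ\|^2\rangle\le nK\lambda\chi .
\]
Since $\tr\Sigma^2\le M\lambda\chi^2$, this proves Eq.~\eqref{errc}.

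For Gaussian frames and a fixed unit $y$, the vector $Zy$ is Gaussian with covariance $\Sigma$. Hence $|Zy|^2$ differs from $\tr\Sigma$ by more than $2\sqrt{s\tr\Sigma^2}+2s\|\Sigma\|$ with probability at most $2e^{-s}$ \cite{Laurent}. Also, $\Delta$ is at most twice the largest such difference over a $\frac14$-net of the sphere, which needs at most $9^n$ points \cite{Vershynin}. A union bound gives
\[
\langle\Delta\rangle\le C\left(\sqrt{n\tr\Sigma^2}+n\|\Sigma\|\right).
\]
Given $F$, the same argument applies to $QZ$, whose covariance $Q\Sigma Q$ has rank below $n$ and norm at most $\lambda\chi$. It yields $\langle\|QZ\|^2\rangle\le Cn\lambda\chi$, and hence Eq.~\eqref{errb}. \hfill$\square$

\emph{Proof of Theorem 1.} For small $c$, Lemma 1 and $W\ge\xi_+/c$ place $\frac12\log_2[\chi(2W)/\chi(W)]$ within $\delta/2$ of $\kappa_*$. They also give $\lambda\le C$ at both scales. The upper bound on $W$ gives $K/M\le4c^2$ at both scales, and $K^2/M\le4c^2$ in case (c). By Lemma 2, $\mathcal E\le C\sqrt c$ in all three cases. Markov's inequality completes the proof once $c$ is small enough. \hfill$\square$

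We next ask whether another method could do better. It cannot, because beyond the limits of Eq.~\eqref{limit} the two kinds of network can produce identically distributed data.

\textbf{Theorem 2.} \emph{For each $0<\eta<2$ there are constants $C$ and $\lambda_0$, and a critical Gaussian network with independent frames and no drive, such that the following holds. For all $L$, $n$ and $1\le k\le L^2$, its recording has exactly the law of $U+F$, where $U$ is a Gaussian network of range $CL/\sqrt k$ with independent, identically distributed frames, and $F$ is independent of $U$ with $\rank F\le k$. If $n\le k$, then $U$ can be taken to be white noise.}

\emph{Proof.} Let $\varphi$ be the square of the Fourier transform of a smooth radial probability density supported in $|p|\le\frac12$. Then $\varphi\ge0$ decays faster than any power, and $\varphi(0)=1$. Its spectrum $\tilde\varphi$ is nonnegative, bounded and supported in $|p|\le1$. In particular $\varphi(x)\ge\cos1>\frac12$ for $|x|\le1$. Define
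\begin{equation}
G(x)=\delta_{x,0}+\int_1^\infty s^{-1-\eta}\varphi(x/s)\,ds . \label{mix}
\end{equation}
The substitution $y=|x|/s$ shows that $|x|^\eta G(x)$ has a positive limit. Also $S(p)=1+\int_1^\infty s^{1-\eta}\tilde\varphi(sp)\,ds\le C|p|^{\eta-2}$. So $G$ is critical. If $n\le k$, assign the whole field described by the integral to $F$, which has only $n$ columns.

For general $n$, let $D=\lfloor\sqrt k\rfloor$ and $\ell=4L/D$, so that $4\le\ell\le4L$. Splitting the integral at $s=\ell$ writes each frame as white noise plus two independent fields, $u^<$ and $u^>$. The field $u^>$ has variance $\ell^{-\eta}/\eta$ and contains only wave vectors $|p|\le1/\ell$.

Expand $u^>$ about the center of the field of view, keeping total degrees below $D$. This uses at most $D^2\le k$ Taylor coefficients. As $|x|\le L/\sqrt2$, the remainder for each wave $e^{ip\cdot x}$ is at most
\[
\frac{|p\cdot x|^D}{D!}\le\left(\frac{e}{4\sqrt2}\right)^D\le2^{-D}.
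\]
Take the coefficients as the hidden variables, and take the conditional mean of $u^>$ given them as the drive. It is linear in them, so it has the form of Eq.~\eqref{model}. The rest of $u^>$, called $u^r$, is Gaussian and independent of the drive. The conditional mean predicts at least as well as the Taylor polynomial, so all covariances of $u^r$ are at most $4^{-D}\ell^{-\eta}/\eta$ in modulus.

Let $U$ be the sum of the white noise, $u^<$ and $u^r$. For $m=0,1$ and $s\ge1$ we have $\sum_x|x|_1^m\varphi(x/s)\le Cs^{2+m}$. With $L=D\ell/4$ this gives
\begin{align*}
\sum_x|x|_1^m\Gamma(x)&\le C\ell^{2+m-\eta}\left(1+D^{2+m}4^{-D}\right)\\
&\le C\ell^{2+m-\eta}.
\end{align*}
Each of the three parts contributes a nonnegative amount to $\chi_0$. The covariance of $u^<$ is nonnegative, and the scales $\ell/2\le s\le\ell$ alone make it at least $\ell^{-\eta}/4$ for $|x|\le\ell/2$. Every site has at least $\ell^2/16$ sites of the field within that distance, so $\chi_0\ge\ell^{2-\eta}/64$. Hence Eq.~\eqref{short} holds with a constant $\lambda_0$ and $\xi\le C\ell\le8CL/\sqrt k$. \hfill$\square$

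For this pair of networks, the two error probabilities of any test add up to one. In the other direction, take $K=k$ and $L$ a power of two. A window satisfying Eq.~\eqref{window} then exists whenever $1\le\xi\le c^2L/(2\sqrt k)$, and Theorem 1(b) applies to any $k+1$ of the frames. This is the precise meaning of Eq.~\eqref{limit}. Setting $n=k=1$ shows that no single-frame metric can be immune to even one hidden variable.

The hypotheses of Theorem 1 can be checked in a non-Gaussian interacting system, the Ising model on which box scaling was tested \cite{Martin}.

\textbf{Corollary.} \emph{Let the frames of $U$ be independent, centered samples of the nearest-neighbor Ising ferromagnet on $\mathbb Z^2$, in the plus state at zero field and temperature $T>0$. Let $F$ be any drive of rank at most $K$. If $W\to\infty$, $KW^2/L^2\to0$ and $K/n\to0$, then in probability}
\[
\kappa_R\to\tfrac78\ \text{ at }T=T_c,\qquad\kappa_R\to0\ \text{ at }T\ne T_c .
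\]
\emph{If $F$ is independent of $U$ and $K$ is fixed, the same limits hold with $n=K+1$, as first $L\to\infty$ and then $W\to\infty$.}

\emph{Proof.} For $T\neq T_c$, $G$ is nonnegative and decays exponentially \cite{McCoy}, which gives Eq.~\eqref{short}. The fourth cumulants then decay exponentially too \cite{Leb72}, so $\langle Z_{at}^4\rangle=3\chi^2+O(W^{-2})$ and $\tau$ is bounded.

At $T_c$, $|x|^{1/4}G(x)$ has a positive limit \cite{CHI}. To bound $S$, start from $T>T_c$. There $S_T(p)$ is nonincreasing in each $|p_j|$, by reflection positivity \cite{ADC}. By Griffiths' inequalities,
\[
0\le G_T(x)\le G_{T_c}(x)\le C\prod_{j=1,2}(1+|x_j|)^{-1/8}.
\]
The mean spin of a rectangle with sides $\lceil1/|p_j|\rceil$ therefore has variance at most $C|p_1p_2|^{1/8}$. The Fourier transform of this averaging has modulus at least $\cos^2\frac12$ on $|p'_j|\le|p_j|$. By monotonicity, the same variance is at least a constant times $|p_1p_2|S_T(p)$. Hence $S_T(p)\le B|p_1p_2|^{-7/8}$, uniformly in $T>T_c$. As $T\downarrow T_c$, $G_T\to G_{T_c}$ pointwise, so the spectral measures converge weakly and the limit obeys the same integrable bound. This proves Eq.~\eqref{crit} with $\eta=\frac14$.

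At $T_c$ the four-point function is nonnegative and at most its Gaussian value \cite{Leb74}. So
\[
\langle Z_{at}^4\rangle\le3\Big(W^{-2}\sum_{i,j\in a}G_{ij}\Big)^2\le CW^{7/2}\le C\chi^2,
\]
and $\tau$ is again bounded. Theorem 1(a) gives the first claim. The plus state is mixing under translations, so $\nu\to0$ as $L\to\infty$ at fixed $W$. Theorem 1(c) gives the second claim. \hfill$\square$

Finally, we consider two departures from Eq.~\eqref{model} that occur in recordings, in the setting of Theorem 1(a). By Eq.~\eqref{EY}, $\sqrt{E_K}$ is the distance to a fixed set. Adding a matrix $R$ to the data therefore changes $\hat\chi$ to a value $\hat\chi'$ with
\begin{equation}
\left(\sqrt{\hat\chi'}-\sqrt{\hat\chi}\right)^2\le\frac{2\|\Psi R\|_F^2}{Mn}. \label{stable}
\end{equation}
The limits of $\kappa_R$ are unchanged if the mean of the right side is $o(\chi)$.

The first departure is subsampling. Suppose we record $g_iv_i(t)+e_i(t)$. The gains $g_i$ are identically distributed with mean $\bar g>0$, and $g_i=0$ marks a missed neuron. The noise $e_i$ is centered with variance $\sigma_e^2$. Gains and noise are independent across sites, of each other and of $V$. The gains do not increase the rank of the drive. At criticality, take $\bar gU$ as the intrinsic part and $R_{it}=(g_i-\bar g)u_i(t)+e_i(t)$. The right side of Eq.~\eqref{stable} has mean $2[G(0)\Var g+\sigma_e^2]$, while $\chi$ grows as $\bar g^2W^{2-\eta}$. So $\kappa_R\to1-\eta/2$ at any fixed sampling fraction. Away from criticality, Eq.~\eqref{short} can be applied directly to the recorded covariance at fixed gains, since it does not require homogeneity.

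The second departure is a nonlinear response, which generally gives $F$ full rank.

\textbf{Proposition 2.} \emph{Let $F_{it}=\phi_i(f_i\cdot h(t))$, with arbitrary $f_i,h(t)\in\mathbb R^q$ and arbitrary nondecreasing $\phi_i:\mathbb R\to[0,1]$. Then $F=F'+R$, where $\rank F'\le K$ and the right side of Eq.~\eqref{stable} is at most $60W^2K^{-1/(q+1)}$.}

\emph{Proof.} Let $\theta=30K^{-1/(q+1)}$. If $\theta\ge1$, take $F'=0$. Otherwise, note that half-spaces in $\mathbb R^q$ have Vapnik--Chervonenkis dimension $d=q+1$. By Haussler's bound \cite{Haussler}, one can select at most $e(d+1)(2e/\theta)^d\le(30/\theta)^d=K$ of them so that every half-space differs from a selected one on at most $\theta n$ of the points $h(t)$. Since $F_{it}=\int_0^1\mathbf 1[F_{it}>y]\,dy$, each row of $F$ is an average of half-space indicators. By convexity it lies within $\sqrt{\theta n}$ of the span of the selected indicators. Projecting the rows onto that span gives $F'$, with $\|\Psi R\|_F^2\le\theta Nn=\theta W^2Mn$. \hfill$\square$

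This covers the latent-variable models of Refs.~\cite{Morrell24,Liu}, even if their couplings are arranged in space to imitate criticality. Given the history of $h$, their neurons are independent, so $\xi=0$. Both $\lambda_0$ and $\tau$ are bounded as long as the mean spiking variance $\chi_0$ stays away from zero. Hence $\kappa_R\to0$ for any fixed $q$ and $W$, provided $K\to\infty$ with $K/n\to0$ and $K/M\to0$.

\emph{Discussion}- The reach of a recording is set by the number of hidden variables, whatever their strength. A field of view holds about $(L/\xi)^2$ modes with wavelength above $\xi$, as in classical sampling theory \cite{Landau}. Theorem 2 shows that a drive of that dimension can supply all of them. Theorem 1 shows that a drive with a small fraction of that dimension can neither imitate nor conceal them. Longer recordings do not move this boundary.

For monitoring, $\kappa_R$ can be evaluated on sliding blocks of $K+1$ frames. The frames must be far enough apart to be independent, a requirement that grows with critical slowing down. Otherwise case (a) applies, and the cost appears in $\tau$. Unlike $\kappa_C$, the metric also measures $\eta$. Like $\kappa_C$, it needs the positions of the neurons and does not separate subcritical from supercritical states.

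There are further limitations. We have not tested $\kappa_R$ on simulated or recorded data, and the constants are not optimized. The number of windows must be well above $K$, which calls for larger recordings than the 295 neurons analyzed in Ref.~\cite{Trejo}. The value of $K$ required by Proposition 2 grows exponentially with $q$, and we claim no optimality there. Equation~\eqref{crit} has not been proved for the automaton simulated in Ref.~\cite{Trejo}, and it describes scale-free correlations whatever their cause. The number $k$ counts the dimensions of the evoked response, which may exceed the number of input channels. If an input changes $G$ itself, $\kappa_R$ reports the changed state.

To conclude, subtracting the spatial average does not protect box scaling from structured inputs, but discarding the leading singular values of the window contrasts does. The resulting metric identifies the intrinsic state of the network with the fewest frames and, up to a constant, over the widest range of correlation lengths that any method can attain.

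\end{document}
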